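# The weak carousel rule for discs from three points on an arc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaricheva and Bolat proved that if two discs lie in the convex hull of three discs, then one of the two lies in the convex hull of the other and two of the three. We give a direct proof of a few lines. It uses only the separation theorem and the fact that a half-plane meets a circle in an arc. The same argument gives the known extensions to homothetic sets. It also covers convex sets with at most three common supporting directions, and this number is best possible.

## 1. Introduction

A *disc* is a closed disc in $\mathbb R^2$ of radius $r\ge 0$, so points count as discs. We write $\operatorname{conv}(K_1,\dots,K_m)$ for the convex hull of $K_1\cup\dots\cup K_m$.

**Theorem 1 (Adaricheva–Bolat).** *Let $X,Y,A_1,A_2,A_3$ be discs with $X,Y\subseteq\operatorname{conv}(A_1,A_2,A_3)$. Then there are indices $i\ne k$ such that*
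$$X\subseteq\operatorname{conv}(Y,A_i,A_k)\qquad\text{or}\qquad Y\subseteq\operatorname{conv}(X,A_i,A_k).$$

This is the *Weak $2\times3$-Carousel rule*, the main theorem of [1] (Theorem 5.1 in the 2016 preprint, Theorem 5.2 in the journal version). It is stated there for circles, which is equivalent, since a convex set contains a circle exactly when it contains the corresponding disc. It implies that not every finite convex geometry can be represented by circles in the plane.

### Earlier proofs

Adaricheva and Bolat [1] first treat the *triangle case*, in which the $A_j$ are points, by sorting 216 configurations into 38 classes. They then pass to three discs by drawing common tangents.

Czédli [2] gave a shorter proof of the triangle case, by inflating $X$ and $Y$ from their centres and analysing the tangencies that occur. Czédli and Kurusa [3] extended the triangle case to compact sets $X,Y$ related by a positive homothety or a translation.

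The simplest earlier proofs that I know are due to Song [6]. They use support functions, which Kincses [4] had also applied to representations of convex geometries. Song settles the triangle case, and a version for polygons, by a short pigeonhole argument. As Song notes, that result requires the $A_j$ to be points.

Theorem 1 in full follows from a separate result [6, Theorem 2] on positive homothets of a convex body. For discs, its proof runs as follows.

1. Extend the support functions from the unit circle to affine functions on the unit disc.
2. Form the chord on which the functions of $X$ and $Y$ agree, and the convex regions $S_j$ on which the function of $A_j$ dominates both.
3. Choose six directions witnessing the failure of the six inclusions.
4. Join them in pairs by segments crossing the chord, and deduce that each $S_j$ contains an end of the chord.
5. Infer that the complements of the $S_j$ in a boundary arc are intervals, and apply Helly's theorem for intervals.

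### What is new

The main contribution is the proof in Section 2. It shares with Song's proof the use of support functions and witness directions. The new step is to take only the three witnesses for $X$ and observe that **the middle one names a disc that $Y$ does not need**. The argument stays on the circle of directions. The affine extension, the chord, the regions $S_j$, the other three witnesses, the crossing segments and the appeal to Helly's theorem all disappear. There is no reduction to the triangle case and no general position assumption.

Section 3 recalls the application to convex geometries. Section 4, which is not needed for Theorem 1, shows that the same proof works under a hypothesis weaker than homothety. This addresses the first question in [6, Section 5].

## 2. The proof

The *support function* of a nonempty compact convex set $K$ is
$$h_K(u)=\max_{p\in K}\langle p,u\rangle ,$$
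where $u$ ranges over the unit circle $S^1$. An *arc* is a connected subset of $S^1$, possibly empty or all of $S^1$. We use two standard facts.

**(S)** *For nonempty compact convex sets, $K\subseteq\operatorname{conv}(K_1,\dots,K_m)$ if and only if $h_K\le\max_i h_{K_i}$ on $S^1$.*

Indeed, the hull is compact and convex, its support function is $\max_i h_{K_i}$, and any point outside it is strictly separated from it by a line (see [5, §§1.3, 1.7]).

**(A)** *For discs $D$ and $D'$, the set $\{h_D>h_{D'}\}\subseteq S^1$ is an arc.*

Indeed, a disc with centre $c$ and radius $r$ has support function $\langle c,u\rangle+r$. So this set is cut from the circle by the single linear inequality $\langle c-c',u\rangle>r'-r$.

**Proof of Theorem 1.** Let $x,y,a_1,a_2,a_3$ be the support functions of the five discs. By (S),
$$x,\,y\le\max(a_1,a_2,a_3).\tag{1}$$
Suppose that $X$ lies in none of the three sets $\operatorname{conv}(Y,A_i,A_k)$. By (S), for each $j\in\{1,2,3\}$ there is a direction $u_j$ at which
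$$x>y,\qquad x>a_k\ \text{ for both } k\ne j,\qquad\text{and hence, by (1),}\quad x\le a_j .$$
So $u_1,u_2,u_3$ are distinct points of the arc $\{x>y\}$. Renumber the $A_j$ so that $u_2$ lies between $u_1$ and $u_3$ on this arc. (If the arc is the whole circle, any numbering will do.)

The points $u_1,u_3$ divide $S^1$ into two closed arcs. On the one containing $u_2$ we have $x>y$. On the other we have $x>a_2$, because $\{x>a_2\}$ is an arc that contains $u_1$ and $u_3$ but not $u_2$. Thus
$$\min(y,a_2)<x\quad\text{on all of } S^1 .$$
Wherever $y\le a_2$, this gives $y<x$. Everywhere else, (1) gives $y\le\max(a_1,a_3)$. By (S), $Y\subseteq\operatorname{conv}(X,A_1,A_3)$. ∎

## 3. The application to convex geometries

A finite *convex geometry* is a finite set $E$ with a family of *closed* subsets such that:

- $\varnothing$ and $E$ are closed;
- intersections of closed sets are closed;
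- every closed set other than $E$ can be enlarged by one element to a closed set.

A *representation* assigns a nonempty compact convex set $K_e$ to each $e\in E$, so that $e$ belongs to the least closed superset of $S\subseteq E$ exactly when $K_e\subseteq\operatorname{conv}(K_s:s\in S)$.

**Corollary 2 ([1, Section 6]).** *There is a five-element convex geometry with no representation by discs in the plane.*

*Proof.* Let $E=\{p,q,g_1,g_2,g_3\}$. Call a set closed if it equals $E$ or omits some $g_j$. The first two axioms are clear. For the third, add $p$ or $q$ if one is missing, and otherwise add any missing $g_j$.

The closure of $\{g_1,g_2,g_3\}$ contains $p$ and $q$, while all the sets $\{p,g_i,g_k\}$ and $\{q,g_i,g_k\}$ are closed. A representation by discs would therefore contradict Theorem 1. ∎

## 4. Beyond discs

The proof in Section 2 used the shape of the sets only through (A), and only for pairs involving $X$. For nonempty compact convex sets $X,Z\subseteq\mathbb R^2$, call the ordered pair $(X,Z)$ *simple* if the closure of $\{h_X>h_Z\}$ in $S^1$ is an arc.

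**Theorem 3.** *Let $n\ge3$, and let $X,Y,A_1,\dots,A_n$ be nonempty compact convex sets in the plane with $X,Y\subseteq\operatorname{conv}(A_1,\dots,A_n)$. Suppose that $(X,Z)$ is simple for $Z=Y,A_1,A_2,A_3$. Then for some $j\in\{1,2,3\}$,*
$$X\subseteq\operatorname{conv}\Big(Y\cup\bigcup_{k\ne j}A_k\Big)\qquad\text{or}\qquad Y\subseteq\operatorname{conv}\Big(X\cup\bigcup_{k\ne j}A_k\Big).\tag{2}$$

*Proof.* Denote the support functions by $x,y,a_1,\dots,a_n$, so that $x,y\le\max_k a_k$. Let $P$ be the closure of $\{x>y\}$, and for $j=1,2,3$ let $P_j$ be the closure of $\{x>a_j\}$. These four sets are arcs.

Suppose that the first inclusion in (2) fails for $j=1,2,3$. By (S), for each such $j$ there is a direction $u_j$ at which $x>y$ and $x>a_k$ for all $k\ne j$. By continuity these inequalities hold on a neighbourhood of $u_j$, so $x\le a_j$ on that neighbourhood. Hence $u_j\notin P_j$, whereas $u_j\in P\cap P_k$ for $k\in\{1,2,3\}\setminus\{j\}$. In particular, the $u_j$ are distinct.

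Renumber $A_1,A_2,A_3$ so that $P$ contains the closed arc from $u_1$ to $u_3$ through $u_2$. The arc $P_2$ contains $u_1$ and $u_3$ but not $u_2$, so it contains the other closed arc from $u_1$ to $u_3$. Thus $P\cup P_2=S^1$, which gives $\min(y,a_2)\le x$ everywhere. As before, $y\le\max(x,\max_{k\ne2}a_k)$. By (S), the second inclusion in (2) holds for $j=2$. ∎

A *common supporting direction* of $X$ and $Z$ is a point $u\in S^1$ with $h_X(u)=h_Z(u)$.

**Lemma 4.** *The pair $(X,Z)$ is simple in each of the following cases.*

(a) *$X=c+rK$ and $Z=d+sK$ for some nonempty compact convex set $K$, vectors $c,d$, and numbers $r,s\ge0$. This includes the case where $X$ or $Z$ is a point.*

(b) *$X$ and $Z$ have at most three common supporting directions.*

*Proof.* (a) Regard support functions as defined on all of $\mathbb R^2$, where they are convex and positively homogeneous. Put
$$f=h_X-h_Z=\langle c-d,\cdot\,\rangle+(r-s)h_K .$$
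If $r\le s$, then $f$ is concave, so $\{f>0\}$ is a convex cone that avoids the origin. Its intersection with $S^1$ is its radial projection. This is connected, and so is its closure.

If $r>s$, then $f$ is convex, so $\{f\le0\}$ is a closed convex cone. Such a cone meets $S^1$ in an arc or, if it is a line, in two antipodal points. In either case the closure of the rest of $S^1$ is an arc.

(b) If $h_X-h_Z$ has no zero, it has constant sign. Otherwise its zeros cut $S^1$ into at most three open arcs, on each of which it has constant sign. Any two of these arcs share an endpoint, so any union of their closures is connected. ∎

Theorem 3 with Lemma 4(a) gives Song's theorem on homothets [6, Theorem 2]. After replacing compact sets by their convex hulls, it also gives the theorem of Czédli and Kurusa [3, Theorem 1.1].

With Lemma 4(b) it gives a result that, to my knowledge, is new: *the weak carousel rule (2) holds for all nonempty compact convex sets in the plane that have pairwise at most three common supporting directions.* In particular, the geometry of Corollary 2 has no representation by such sets. Kincses [4, Theorem 5.3] showed that for every bound on the number of common supporting lines, some finite convex geometry is not representable. For the bound three, five elements therefore suffice.

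Three cannot be replaced by four, however large $n$ is.

**Proposition 5.** *For every $n\ge3$ there are congruent discs $X,Y$ and segments $A_1,\dots,A_n$, pairwise with at most four common supporting directions, such that $X,Y\subseteq\operatorname{conv}(A_1,\dots,A_n)$ and (2) fails for every $j\in\{1,\dots,n\}$.*

*Proof.* Let $e_j$ be the unit vector at angle $j\pi/n$, and let $A_j=[-e_j,e_j]$. The hull of these segments is a regular $2n$-gon with inradius $\cos\frac{\pi}{2n}$. Choose a number $\rho$ and a vector $t$, orthogonal to none of the $e_j$, with
$$\cos\frac\pi n<\rho<\rho+|t|<\cos\frac{\pi}{2n}.$$
The discs $X$ and $Y$ of radius $\rho$, centred at $t$ and $-t$, lie in the polygon. The support functions are
$$x(u)=\rho+\langle t,u\rangle,\qquad y(u)=\rho-\langle t,u\rangle,\qquad a_j(u)=|\langle e_j,u\rangle| .$$
Equality between any two of them confines $u$ to at most two lines, and so to at most four points of $S^1$.

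Given $j$, choose $u=\pm e_j$ with $\langle t,u\rangle>0$. Then $x(u)>\rho>y(u)$, and $\rho>\cos\frac\pi n\ge a_k(u)$ for all $k\neq j$. By (S), the first inclusion in (2) fails. The direction $-u$ shows in the same way that the second fails. ∎
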